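# Real torsion and the Hartle-Hawking "beam" in the full theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magueijo and Zlosnik made the Hartle-Hawking wave function normalizable by superposing Einstein-Cartan solutions with different torsion. Their "beam" has one degree of freedom, and half of its weight lies on imaginary torsion. We remove both restrictions, on any closed oriented 3-manifold and without perturbation theory. We first show that their beam is the central limit of packets with real, inhomogeneous Gaussian torsion. We then include all the modes of the field. A Gaussian beam has a continuum limit if and only if the variances of its extrinsic curvature modes are square summable. For a power law, the spectrum of the spatial curvature must grow faster than the 3/2 power of the wave number, so that a product of identical beams, one per cell, fails. When the limit exists, we obtain the probability law of the triad exactly, in terms of a regularized Fredholm determinant. For powers above 3 the beam is an explicit wave functional of unit norm. Group averaging turns it into a solution of the Gauss and diffeomorphism constraints with finite, non-zero norm. The Hamiltonian constraint holds in the sense of the original proposal, with the spatial curvature allowed to fluctuate.

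## I. Introduction

Gravity can be quantized with the connection tied to the metric from the start, or with the two kept independent, as in Einstein-Cartan theory. In vacuum the choice makes no classical difference, because the field equations remove the torsion. In the quantum theory it can decide whether a state has a norm. Consider the Hartle-Hawking wave function [1] of a homogeneous and isotropic universe with cosmological constant $\Lambda$. It is the Fourier dual [2] of the real Chern-Simons state [3,4], a pure-phase relative of the Kodama state [5], and neither is square integrable. Magueijo and Zlosnik [6] observed that, with the torsion $c$ kept in the Hamiltonian constraint, these states are delta-normalized in $c^2$. A Gaussian packet in $c^2$ then has finite norm. In the metric representation it is a Gauss-Airy function, the Hartle-Hawking beam. Does such a state exist in the field theory, or is it an artifact of mini-superspace?

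There are two obstacles. The first concerns reality. The Gaussian covers the whole $c^2$ axis, so half of it sits on imaginary torsion. As remarked in [7], a standard inner product is known for packets Gaussian in $c^2$, but not for packets Gaussian in $c$. The second obstacle is ultraviolet. The extension beyond mini-superspace sketched in [6] is a formal product over points. The phase of the state is cubic in the extrinsic curvature and the triad is quadratic in it, so neither need survive the continuum limit.

Later work has left these matters open. Torsionful wave functions have been derived from mini-superspace path integrals [8,9]. A general metric representation was written down formally in [10], and evaluated for Bianchi and Kantowski-Sachs models. For the complex Kodama state, which has its own difficulties [11], an inner product was proposed in [12]. Its normalizability has been shown for linearized gravitons, when $\Lambda$ is super-Planckian or after continuing the divergent modes [13]. Convergent contours have been worked out in the isotropic and Bianchi IX truncations [14]. In the loop representation, even a pure Chern-Simons phase fails to be a measurable function [15]. We know of no normalizable beam with infinitely many degrees of freedom.

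In this paper we construct one. After fixing the notation (Section II), we show that inhomogeneity solves the reality problem (Section III). Real Gaussian torsion with a short correlation length gives finite norm and reproduces the beam of [6]. Indeed, with finitely many modes of the extrinsic curvature, every packet can be made out of real torsion. We then remove the cutoff, finding the exact condition for a Gaussian beam to survive and its exact triad distribution (Section IV). We end by writing the beam as a wave functional (Section V) and imposing the Gauss and diffeomorphism constraints (Section VI).

The Gaussian measure techniques are standard [16,17], and Fock representations have been used non-perturbatively in quantum gravity in [18]. What is new is the state and the results about it.

## II. Review of the structures beyond mini-superspace

Let $\Sigma$ be a closed, connected, oriented 3-manifold. It carries a global coframe $e^a$, which we fix as a reference. This defines a metric, a volume element $dv$ with total volume $V_c$, and a torsion-free connection $\Gamma_0$.

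We use the time gauge, and expand one-forms in $e^a$ and two-forms in $\frac12\epsilon_{abc}e^be^c$. The extrinsic curvature $K$, the contorsion $C=\Gamma-\Gamma_0$, the curvature $R$ of the spatial connection $\Gamma$, and the densitized triad $E$ then become real $3\times3$ matrix fields. The reference triad is the identity, $E=I$. We write

$$
f\cdot h=f_{ia}h_{ia},\qquad (f,h)=\int dv\,f\cdot h,\qquad (\operatorname{cof}K)_{ia}=\tfrac12\epsilon_{ijk}\epsilon_{abc}K_{jb}K_{kc}. \tag{1}
$$

Two algebraic identities will be needed:

$$
\det(K+h)=\det K+h\cdot\operatorname{cof}K+K\cdot\operatorname{cof}h+\det h, \tag{2}
$$

$$
g\cdot\operatorname{cof}K=\tfrac12K\cdot M_gK,\qquad (M_g)_{jb,kc}=\epsilon_{ijk}\epsilon_{abc}\,g_{ia}. \tag{3}
$$

The $9\times9$ matrix $M_g$ is symmetric, has zero diagonal, and obeys $\operatorname{tr}(M_gM_h)=4\,g\cdot h$. The curvature is

$$
R(\Gamma_0+C)=R_0+DC+\operatorname{cof}C, \tag{4}
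$$

where $D$ is the covariant curl of $\Gamma_0$. Integration by parts gives $(K,DC)=(DK,C)$, and the vanishing torsion of $\Gamma_0$ reads $DI=0$.

Take $\Lambda>0$ and define $\lambda=\Lambda l_P^2/3$ and $X=\Lambda E/3$, with $l_P$ the reduced Planck length. Then $\hat X=-i\lambda\,\delta/\delta K$. As in [4,6], the Hamiltonian constraint is ordered with two triads on the left and imposed through its remaining factor:

$$
\big(\hat X+R-\operatorname{cof}K\big)\psi=0. \tag{5}
$$

This is solved by the real Chern-Simons state [4],

$$
\psi_\Gamma[K]=\exp\Big\{\frac i\lambda\Big(S[K]-(K,R(\Gamma))\Big)\Big\},\qquad S[K]=\int dv\,\det K. \tag{6}
$$

For $K=bI$, $C=cI$, $E=a^2I$ and $R_0=-kI$, Eq. (5) is the constraint $\Lambda a^2/3+c^2-k-b^2=0$ of [6].

To regulate the theory we restrict $K$ to a space $\mathcal V$ of smooth fields, of finite dimension $d$. The inner product is the flat one, $\int_{\mathcal V}dK\,\Phi_1^*\Phi_2$. The triad representation is the Fourier dual, and has the same norm. On $\mathcal V$, the state (6) depends on $\Gamma$ only through the projection $r\in\mathcal V$ of its curvature. The general packet is

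$$
\Phi(K)=e^{iS[K]/\lambda}\int_{\mathcal V}\frac{dr}{(2\pi\lambda)^{d/2}}\,A(r)\,e^{-i(K,r)/\lambda},\qquad \|\Phi\|^2=\int_{\mathcal V}dr\,|A(r)|^2. \tag{7}
$$

The smeared curvature operator $\hat R(g)$ multiplies $A$ by $(g,r)$, just as $\hat c^2$ acts in [6,7]. With this operator in place of $R$, packets with Schwartz amplitudes solve (5) smeared with any $g\in\mathcal V$. This is the sense in which we impose the Hamiltonian constraint throughout.

Finally, we record a Gaussian integral. Let $\xi$ be white noise, with average $\mathbb E$, and let $j$ be a square integrable field. Let $B$ be a real symmetric operator with eigenvalues $\beta_n$ and finite Hilbert-Schmidt norm, $\|B\|^2=\sum\beta_n^2$. Integrating in its eigenbasis,

$$
\mathcal Z(j,B)\equiv\mathbb E\,e^{\,i(j,\xi)+\frac i2\sum_n\beta_n(\xi_n^2-1)}
=\det{}_2(1-iB)^{-1/2}\,e^{-\frac12(j,(1-iB)^{-1}j)}, \tag{8}
$$

where $\det_2(1-iB)^{-1/2}=\prod_n(1-i\beta_n)^{-1/2}e^{-i\beta_n/2}$ is built from the Carleman-Fredholm determinant. The random phase in (8) has mean square $(j,j)+\frac12\|B\|^2$, so $\mathcal Z$ is continuous in $j$ and $B$ for these norms. Since $\operatorname{Re}(1-i\beta)^{-1}>0$,

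$$
|\mathcal Z(j,B)|\le\prod_n(1+\beta_n^2)^{-1/4}\le\big(1+\|B\|^2\big)^{-1/4}. \tag{9}
$$

Whenever we apply (8), the trace of $B$ will vanish, because $M_g$ has zero diagonal. The subtraction in $\xi_n^2-1$ therefore has no effect.

## III. Wave packets with real torsion

In mini-superspace, an amplitude $w(c)\,dc$ on the real line gives $A=[w(c)+w(-c)]/2|c|$ on the half-line $c^2>0$. The squared norm is proportional to $\int_0^\infty dc\,|w(c)+w(-c)|^2/2c$, which diverges for a Gaussian. Real isotropic torsion therefore cannot produce the beam. But there is no reason for torsion fluctuations to be isotropic or homogeneous.

Let $\Delta\ge0$ be the scalar Laplacian, acting on each of the nine components, and let $p_t(x,y)$ be its heat kernel. Consider the real, smooth Gaussian contorsion with correlation length $\rho$:

$$
C=\tau\,e^{-t\Delta/2}\xi,\qquad t=\rho^2,\qquad \tau^4=\sigma^2(8\pi t)^{3/2}, \tag{10}
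$$

with $\sigma$ fixed. Superposing the states (6) with this weight, and using (3), (4) and (8), gives

$$
\begin{gathered}
\Phi_\rho[K]=\mathbb E\,\psi_{\Gamma_0+C}[K]=\psi_{\Gamma_0}[K]\,\mathcal Z(j,B),\\
j=-\frac\tau\lambda\,e^{-t\Delta/2}DK,\qquad B=-\frac{\tau^2}\lambda\,e^{-t\Delta/2}M_K\,e^{-t\Delta/2}.
\end{gathered} \tag{11}
$$

As $\rho\to0$, both $(j,j)$ and $\max|\beta_n|$ are $O(\tau^2)$ and vanish. The Hilbert-Schmidt norm does not. The short-time form of the heat kernel shows that $(8\pi t)^{3/2}p_t(x,y)^2$ tends to a delta function, so

$$
\|B\|^2=\frac{4\tau^4}{\lambda^2}\iint dv_x\,dv_y\,K(x)\cdot K(y)\,p_t(x,y)^2\ \longrightarrow\ \frac{4\sigma^2}{\lambda^2}(K,K). \tag{12}
$$

Expanding the logarithm of (8),

$$
\log\mathcal Z=-\tfrac14\|B\|^2+O\big(\max|\beta_n|\,\|B\|^2\big)+O\big((j,j)\big),
$$

we find that $\mathcal Z\to\exp[-\sigma^2(K,K)/\lambda^2]$ for every smooth $K$.

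To control the norm, restrict $K$ to $\mathcal V$. Set $\kappa=2\sigma^2/\lambda^2$ and choose $\delta>0$ with $\kappa/\delta^2>d$. Since $\mathcal V$ is finite dimensional, for all small enough $\rho$ and all $K\in\mathcal V$ we have

$$
\|B\|^2\ge\kappa\,(K,K),\qquad \beta_n^2\le\delta^2(K,K).
$$

Concavity gives $\log(1+x)\ge(x/y)\log(1+y)$ for $0\le x\le y$. Applying this to each factor in (9), with $y=\delta^2(K,K)$,

$$
|\Phi_\rho(K)|^2\le\big[1+\delta^2(K,K)\big]^{-\kappa/2\delta^2}. \tag{13}
$$

The right-hand side is integrable on $\mathcal V$ and independent of $\rho$, so dominated convergence applies. We conclude that *on any $\mathcal V$, the packet with real Gaussian contorsion has finite norm for small $\rho$, and converges in norm, in both representations, to*

$$
\Phi(K)=e^{-\sigma^2(K,K)/\lambda^2}\,\psi_{\Gamma_0}[K]. \tag{14}
$$

For $K=bI$ this is, up to normalization, exactly the beam of [6], with their variance $\sigma_c^2$ equal to $\sigma^2/3V_c$. Their Gaussian in $c^2$ has thus been derived from a Gaussian in the torsion.

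We can also see where negative $c^2$ comes from. Split $C$ into $cI$, a symmetric traceless part $C_s$ and an antisymmetric part $C_a$. Since $(I,DC)=0$, the isotropic mode of $K$ sees

$$
c^2_{\rm eff}=\frac1{3V_c}\int dv\,\operatorname{tr}\operatorname{cof}C=\frac1{V_c}\int dv\,\Big[c^2+\frac{C_a\cdot C_a-C_s\cdot C_s}6\Big]. \tag{15}
$$

What looked like imaginary torsion is real spin-2 torsion.

Note that the smeared contorsion disappears in the limit, since $\mathbb E\,(f,C)^2\le\tau^2(f,f)\to0$, while the curvature keeps finite fluctuations. The mechanism is that of high-frequency backreaction [19], and the limit is a central limit theorem of Breuer-Major type [20].

We will need amplitudes other than the one behind (14). Can they, too, be made from real torsion? The values of a field determine it, so we can choose $d$ functionals $K\mapsto K_{i_ma_m}(x_m)$ forming a basis of the dual of $\mathcal V$. Small displacements preserve this property, so we may take the points $x_m$ to be distinct.

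Let $\chi_m$ be smooth real functions supported in disjoint balls of radius $\rho$ about the $x_m$, with $\int dv\,\chi_m^2=1$. Complete $i_m$ and $a_m$ to cyclic triples $(i_m,j,k)$ and $(a_m,b,c)$. Let $\theta_m$ and $\theta'_m$ be the matrices with a single unit entry at $(j,b)$ and $(k,c)$, respectively. For $y\in\mathbb R^d$ define

$$
C(y)=\sum_m\chi_m\,(\theta_m+y_m\theta_m'). \tag{16}
$$

The only non-zero entry of $\operatorname{cof}(\theta_m+y_m\theta'_m)$ is $y_m$, at $(i_m,a_m)$. Hence, by (4),

$$
\big(K,R(\Gamma_0+C(y))-R_0\big)=\sum_m(DK,\chi_m\theta_m)+\sum_my_m\Big[(DK,\chi_m\theta_m')+\int dv\,\chi_m^2K_{i_ma_m}\Big]. \tag{17}
$$

By Cauchy-Schwarz, $\int dv\,|\chi_m|=O(\rho^{3/2})$. As $\rho\to0$, the first sum therefore vanishes and the bracket tends to $K_{i_ma_m}(x_m)$. For small $\rho$ the map from $y$ to the projected curvature $r$ is thus affine and invertible, with inverse bounded uniformly in $\rho$. Changing variables from $r$ to $y$ in (7), we find that *every packet on $\mathcal V$ is exactly a superposition of Chern-Simons states with real, smooth connections.*

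These connections obey $|(f,C)|\le{\rm const}\cdot\rho^{3/2}(1+|r|)\sup|f|$, so their smeared contorsion can be made as small as we like. Since the map is affine, a Gaussian in $r$ is again a Gaussian in real contorsion.

## IV. The beam in the full theory

We can now remove the cutoff. Let $u_n$ be orthonormal eigenfunctions of $\Delta$, with eigenvalues $0=\nu_1<\nu_2\le\dots$. Let $\mathcal V_N$ consist of the matrix fields spanned by the first $N$ of them, and let $\Pi_N$ be the projector onto it.

Choose variances $G_n>0$, with $1/G_n$ bounded by a power of $n$, and let $G$ multiply all nine components of mode $n$ by $G_n$. Choose also a smooth field $K_0$. The amplitude

$$
A(r)\propto\exp\Big[-\frac1{\lambda^2}\big(r-R_0,\,G(r-R_0)\big)+\frac i\lambda(K_0,r)\Big]
$$

produces the normalized beam

$$
\Phi_N(K)=\mathcal N_N\exp\Big[-\tfrac14\big(K-K_0,\,G^{-1}(K-K_0)\big)\Big]\,\psi_{\Gamma_0}[K]. \tag{18}
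$$

Here $K$ has covariance $G$, and the curvature has mean $R_0$ and covariance $\lambda^2G^{-1}/4$. By Section III, each $\Phi_N$ is made of real torsion. Restricted to $K=bI$, with $K_0=0$, it is the beam of [6].

Unit norm at every $N$ is not enough, because probability may escape to infinity as $N$ grows. We must follow the expectation values of

$$
W(f,g)=e^{\,i(f,K)+i\hat X(g)},\qquad \big(W(f,g)\Phi\big)(K)=e^{i(f,K+\lambda g/2)}\,\Phi(K+\lambda g), \tag{19}
$$

with $f$ and $g$ smooth. These determine the state. We say that the beam has a continuum limit if they converge to a continuous functional of $f$ and $g$. At finite $N$, the fields $f$, $g$ and $K_0$ are understood to be projected on $\mathcal V_N$.

Shifting the integration variable,

$$
\langle W(f,g)\rangle=\int dK\,\Phi_N^*(K-\lambda g/2)\,e^{i(f,K)}\,\Phi_N(K+\lambda g/2).
$$

The moduli combine into $|\Phi_N(K)|^2\exp[-\lambda^2(g,G^{-1}g)/8]$. In the phase, the terms even in $g$ cancel, and (2) gives

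$$
\frac1\lambda\Big(S[K+\lambda g/2]-S[K-\lambda g/2]\Big)=(g,\operatorname{cof}K)+\frac{\lambda^2}4S[g].
$$

The cubic term in $K$ has dropped out, and the integral is Gaussian. Setting $K=K_0+G^{1/2}\xi$ and using (3) and (8), we obtain

$$
\boxed{
\begin{aligned}
\langle W(f,g)\rangle={}&\exp\Big[i(f,K_0)+i(g,\operatorname{cof}K_0-R_0)+\frac{i\lambda^2}4S[g]-\frac{\lambda^2}8(g,G^{-1}g)\Big]\\
&\times\det{}_2(1-iB_g)^{-1/2}\,\exp\Big[-\tfrac12\big(j,(1-iB_g)^{-1}j\big)\Big]
\end{aligned}} \tag{20}
$$

with

$$
B_g=G^{1/2}M_gG^{1/2},\qquad j=G^{1/2}(f+M_gK_0).
$$

At finite $N$, these are replaced by $\Pi_NB_g\Pi_N$ and $\Pi_Nj$.

Suppose first that $\sum G_n^2<\infty$. Let $M_{mn}=\int dv\,u_mu_nM_g$. Using $G_mG_n\le(G_m^2+G_n^2)/2$ and then Parseval's identity,

$$
\|B_g\|^2=\sum_{m,n}G_mG_n\operatorname{tr}M_{mn}^2\le\sum_nG_n^2\int dv\,u_n^2\operatorname{tr}M_g^2\le4\sup(g\cdot g)\sum_nG_n^2. \tag{21}
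$$

The projections of a smooth field converge with all their derivatives. Hence the truncated $B_g$ converges in Hilbert-Schmidt norm, the truncated $j$ converges in $L^2$, and the explicit exponent in (20) converges. By the continuity of $\mathcal Z$, the limit is (20) without a cutoff, and it is continuous in $f$ and $g$.

Positivity survives the limit, so (20) is a regular state on the Weyl algebra. The Gelfand-Naimark-Segal construction then gives a Hilbert space in which the beam is a unit vector. On it the smeared $K$ and $E$ are self-adjoint and obey the canonical commutation relations. By the Bochner-Minlos theorem [16], setting $f=0$ in (20) gives the characteristic functional of a probability measure on distributional triads. This measure is the field-theoretic version of the squared Gauss-Airy function.

Suppose now that $\sum G_n^2=\infty$, and take a constant $g\neq0$, so that $\hat X(g)$ is a component of the spatially averaged triad. Then $M_g$ commutes with $G$, and $\|B_g\|^2=4\,g\cdot g\sum_{n\le N}G_n^2$ exactly. For real $z$, Eq. (9) gives

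$$
|\langle W(0,zg)\rangle|\le\exp\Big[-\frac{z^2\lambda^2V_c\,g\cdot g}{8G_1}\Big]\Big(1+4z^2\,g\cdot g\sum_{n\le N}G_n^2\Big)^{-1/4}. \tag{22}
$$

This tends to zero for every $z\ne0$. By Esseen's inequality [21], the probability of any interval of length $L$ is at most $2L$ times the integral of the left-hand side of (22) over $|z|\le1/L$. It therefore tends to zero, wherever the interval is placed. The averaged triad has no limiting distribution, and no subtraction can give it one.

We have shown that *the beam (18) has a continuum limit if and only if*

$$
\sum_nG_n^2<\infty, \tag{23}
$$

*and the limit is then given by (20).* In particular, consider the power law

$$
G=s^2(1+\ell^2\Delta)^{-\alpha/2}, \tag{24}
$$

with $\ell$ a free length. Weyl's law, $\nu_n\sim n^{2/3}$, turns (23) into $\alpha>3/2$.

The most direct completion of the sketch in [6] would place an identical beam in each of $N$ cells. This has $G=s^2$, as does (14), and it fails. The derivation of (22) applies equally to fields constant on cells, with the sum replaced by $Ns^4$. Nor does it help to let $s$ depend on $N$. If $s\le N^{-1/8}$ the first factor in (22) goes to zero, and otherwise the second does.

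When the limit exists, expanding (20) gives the mean and variance of the triad:

$$
\begin{gathered}
\langle\hat X\rangle=\operatorname{cof}K_0-R_0,\\
\operatorname{Var}\hat X(g)=\frac{\lambda^2}4(g,G^{-1}g)+(M_gK_0,GM_gK_0)+\frac12\|B_g\|^2.
\end{gathered} \tag{25}
$$

The mean receives no quantum correction. Let $Y=\Lambda I/3+R_0$, and suppose that $\det Y>0$ everywhere, which holds for any reference geometry once it is scaled up enough. Choosing $K_0=(\det Y)^{1/2}(Y^T)^{-1}$ gives $\operatorname{cof}K_0=Y$, so that $\langle\hat E\rangle=I$. The connection $\Gamma_0$ on which the packet is centred is then exactly the torsion-free connection of the mean triad.

For a round sphere of radius $a>\sqrt{3/\Lambda}$, this choice is $K_0=\sqrt{\Lambda/3-1/a^2}\,I$, an expanding slice of de Sitter space. With $s^2\propto\lambda$, the variances of the smeared $K$, $R$ and $E$ all vanish as $l_P\to0$ at fixed $\Lambda$.

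## V. The beam as a wave functional

From now on we take (24) with $\alpha>3$, for example $\alpha=4$. In this range the Chern-Simons phase itself survives the limit.

Let $\mu$ be the centred Gaussian measure with covariance $G$. Its variance at a point is

$$
G(x,x)=\frac{s^2}{\Gamma(\alpha/2)}\int_0^\infty dt\,t^{\alpha/2-1}e^{-t}\,p_{\ell^2t}(x,x).
$$

This is bounded, because $p_t(x,x)\le{\rm const}\,(1+t^{-3/2})$. For a Gaussian field,

$$
\mathbb E\,|K-\Pi_NK|^3(x)={\rm const}\cdot\Big(\sum_{n>N}G_nu_n(x)^2\Big)^{3/2},
$$

which is bounded and tends to zero. Hence $K$ lies in $L^3(\Sigma)$ with probability one, $S[K]$ is an ordinary integral, and $S[\Pi_NK]\to S[K]$ in $L^1(\mu)$. No renormalization is needed.

There is no flat measure in infinite dimensions, so we write wave functions as half-densities, $\Phi=F\sqrt\mu$. The flat inner product on $\mathcal V_N$ becomes $\int d\mu\,F_1^*F_2$, which makes sense without a cutoff. The beam is

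$$
F[K]=\exp\Big[\frac i\lambda S[K]-\frac i\lambda(K,R_0)+\frac12(K,G^{-1}K_0)-\frac14(K_0,G^{-1}K_0)\Big]. \tag{26}
$$

The moduli of the truncated functionals are exponentials of Gaussian variables and converge in $L^2(\mu)$. Their phases converge in probability. Therefore *the real-torsion packets $\Phi_N$ converge in norm to (26), which has unit norm.*

Translations of $K$ by smooth fields preserve the measure class of $\mu$, by the Cameron-Martin theorem [17]. They act unitarily on half-densities and are generated by $\hat X(g)$. At every cutoff, (7) shows that the curvature operator is

$$
\hat R(g)=-e^{iS/\lambda}\,\hat X(g)\,e^{-iS/\lambda},
$$

and this expression carries over to $L^2(\mu)$. The derivative of $S$ along $g$ is $(g,\operatorname{cof}K)$, so the constraint (5) holds on the beam for every smooth $g$. Direct differentiation also gives

$$
\Big[\hat R(g)-(g,R_0)+\frac{i\lambda}2\,(G^{-1}g,K-K_0)\Big]\Phi=0. \tag{27}
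$$

This is the coherent state condition which replaces the torsion-free condition in [6], now imposed on every mode.

## VI. The Gauss and diffeomorphism constraints

The beam still refers to a choice of gauge and coordinates. We remove this dependence by group averaging [22], as has been done for loop states with a background triad [23]. The difficulty is to show that the average exists and is not zero.

Let $\mathcal G$ be the group of pairs $\gamma=(O,\varphi)$, where $O:\Sigma\to SO(3)$ is smooth and $\varphi$ is an orientation-preserving diffeomorphism. With $\varphi^*e^a=J_{ab}e^b$, it acts by

$$
(\gamma K)(x)=O(x)\,K(\varphi(x))\,J(x), \tag{28}
$$

and it leaves $S[K]$ invariant. Let $P=G^{-1}$. The image of $\mu$ under $\gamma^{-1}$ is Gaussian, with inverse covariance $\gamma^TP\gamma$. By the Feldman-Hájek theorem [17], it is singular with respect to $\mu$ unless

$$
T=P^{-1/2}\big(\gamma^TP\gamma-P\big)P^{-1/2}
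$$

is Hilbert-Schmidt.

Real powers of $1+\ell^2\Delta$ are classical pseudo-differential operators, and this class is preserved by diffeomorphisms [24]. Hence $T$ is classical, of order at most zero. In three dimensions, a classical operator with non-zero leading symbol of order $m$ is Hilbert-Schmidt only if $m<-3/2$. The symbols of $T$ of orders $0$ and $-1$ must therefore both vanish.

At order $0$, equality of the leading symbols of $\gamma^TP\gamma$ and $P$ requires

$$
\frac{|pJ|^\alpha\,|KJ|^2}{\det J}=|p|^\alpha\,|K|^2
$$

for all covectors $p$ and matrices $K$. Varying $K$ shows that $J$ is a rotation times a positive factor $\omega$. The equation then reads $\omega^{\alpha-1}=1$, so $\varphi$ is an isometry.

Composition with $\varphi$ now commutes with $P$. What remains of $\gamma$ is the orthogonal $9\times9$ matrix field $\mathsf L(x):K\mapsto OKJ$, and $\gamma^TP\gamma-P$ is conjugate to $\mathsf L^{-1}[P,\mathsf L]$. The commutator has order $\alpha-1$, with leading symbol proportional to $|p|^{\alpha-2}p^a\partial_a\mathsf L$. So the symbol of $T$ of order $-1$ vanishes only if $\mathsf L$ is constant, that is, only if $O$ and $J$ are constant. In that case $\gamma$ preserves $\mu$.

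We have found a dichotomy. Let $H$ be the group of constant rotations, combined with the isometries that rotate the coframe rigidly. It is a closed subgroup of $SO(3)\times{\rm Isom}(\Sigma)$, and so it is compact. *Elements of $H$ preserve $\mu$, and all other elements of $\mathcal G$ map it to a singular measure.*

Half-densities built on mutually singular measures have zero overlap. The images of $L^2(\mu)$ under $\mathcal G$ therefore form an orthogonal sum of sectors labelled by $\mathcal G/H$, on which $\mathcal G$ acts by unitary operators $U(\gamma)$. On $L^2(\mu)$ the action of $H$ is strongly continuous. Its average $Q=\int_Hdh\,U(h)$, with normalized Haar measure, is the projector onto invariant vectors.

For $\Psi$ with components in finitely many sectors, define

$$
\eta_\Phi(\Psi)=\sum_{\gamma H\in\mathcal G/H}\langle U(\gamma)Q\Phi\,|\,\Psi\rangle. \tag{29}
$$

Only finitely many terms are non-zero. The group permutes the cosets, so $\eta_\Phi(U(\gamma)\Psi)=\eta_\Phi(\Psi)$ for every $\gamma$. Thus $\eta_\Phi$ solves the Gauss and diffeomorphism constraints. Since $S$ is invariant, (5) is covariant and holds for every term of the sum.

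The squared norm assigned by group averaging [22] is $\eta_\Phi(\Phi)=\|Q\Phi\|^2\le1$. To bound it from below, note that $\Phi_0=e^{iS/\lambda}\sqrt\mu$ is an $H$-invariant unit vector, so $\|Q\Phi\|\ge|\langle\Phi_0|\Phi\rangle|$. The cubic phase cancels in this overlap, and a Gaussian integral of (26) gives

$$
0<\exp\Big[-\frac14(K_0,G^{-1}K_0)-\frac1{\lambda^2}(R_0,GR_0)\Big]\le\eta_\Phi(\Phi)\le1. \tag{30}
$$

*The averaged beam is gauge and diffeomorphism invariant, and has finite, non-zero norm.*

## VII. Conclusions

Our main result is that the Hartle-Hawking beam exists in the full theory, as a limit of superpositions of states with real torsion. For Gaussian amplitudes diagonal in the modes, the condition for its existence is (23), and its triad distribution is given by (20). For power laws with $\alpha>3$ it is the explicit wave functional (26), which can be made gauge and diffeomorphism invariant without losing its norm.

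Inhomogeneity played two roles. It allowed real torsion to produce curvature of either sign, and so explained the Gaussian in $c^2$ assumed in [6]. It also restricted the amplitude, something mini-superspace cannot do. The white spectrum (14) is adequate for finitely many modes. In the continuum the curvature must fluctuate more strongly at short distances, since that is what keeps its conjugate, $K$, regular enough to be squared.

The limits of the construction should be stated. As in [6], the curvature in the Hamiltonian constraint fluctuates, so the beam is not a solution of the torsion-free Wheeler-DeWitt equation. The contorsion is measured from $\Gamma_0$, which can be arranged to be the connection of the mean triad. It vanishes after smearing, but not pointwise. The triad itself is a distribution and, like $a^2$ in [6], is not restricted in sign. We have not defined products of triads at a point, and the constraint is imposed only in the factored form (5).

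Several questions remain. The spectrum $G$ is a choice, which we have not related to the graviton vacuum, and our necessary condition does not cover non-Gaussian amplitudes. We have also worked in the time gauge, so the question of local Lorentz invariance raised in [6] is settled here for rotations only.
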